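\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\DF}[1]{{\bf #1\/}}
\newcommand{\sm}{\setminus}
\newcommand{\f}{\varphi}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title{\bf Almost quadratic recoloring of 2-degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Cereceda conjectured that any two proper $(d+2)$-colorings of a $d$-degenerate graph of order $n$ are joined by a sequence of $O(n^2)$ single vertex recolorings. The first open case is $d=2$, where the known lower and upper bounds have order $n^2$ and $n^3$. We prove that $30n^2\log_2(2n)$ recolorings suffice in this case. So the conjectured exponent is correct for $d=2$, although a logarithmic factor still separates our bound from the conjecture. For every $d\geq 2$ we improve the bound $O(n^{d+1})$ of Bousquet and Heinrich to $O(n^d\log n)$. The proof works with variable degeneracy constraints. It compares the reductions belonging to two different colors and finds a coloring that is well balanced for both. We also give applications to hypergraphs and to graphs with few degeneracy layers.
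\end{abstract}

\section{Introduction and main results}

In 2007, Cereceda \cite{Cer} conjectured that $d+2$ colors allow one to pass between any two colorings of a $d$-degenerate graph in a quadratic number of steps. This is known for forests and open for every $d\geq 2$. In this paper we determine the correct exponent for $d=2$, and we lower the known exponent by one for all larger $d$.

Our approach resembles the treatment of variable degeneracy by Borodin, Kostochka and Toft \cite{BKT} and by Schweser and Stiebitz \cite{SS}. There every vertex has its own budget for each color. A vertex is eliminated by giving it a color and charging that color to its neighbors, and in \cite{SS} the structure of a pair is found by comparing the eliminations belonging to two different colors. We make a similar comparison for two entire color classes. With four colors, each elimination leaves a forest, and we show how to color the two overlapping forests so that both are easy to recolor.

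\subsection{Graphs, basic concepts}

Graphs are finite and simple, and $|G|$ denotes the order of $G$. An \DF{ordered graph} is a graph with a linear order on its vertices; subgraphs inherit the order. A \DF{parent} of a vertex $v$ is a neighbor that is smaller than $v$, and $v$ is then a \DF{child} of this neighbor. The number of parents of $v$ in $G$ is $d_G^-(v)$. A path is \DF{descending} if each of its vertices, except the first, is a child of the preceding one.

If every vertex has at most one parent, then $G$ is a forest. Each component then has exactly one vertex without a parent, its \DF{root}, and each vertex is reached from its root by a descending path.

\subsection{Degeneracy and feasible pairs}

Let $h$ be an integer function on $V(G)$. As in \cite{BKT,SS}, the graph $G$ is \DF{strictly $h$-degenerate} if it can be ordered such that $d^-_G(v)<h(v)$ for all $v$. It is \DF{$d$-degenerate} if this holds for the constant function $h=d+1$.

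Let $K$ be a set of $p$ colors, let $G$ be an ordered graph, and let $L$ assign a list $L(v)\subseteq K$ to every vertex. We call $(G,L)$ a \DF{feasible pair of dimension $p$} if
\begin{equation}\label{eq:feasible}
|L(v)|\geq d_G^-(v)+2 \quad\text{for all } v\in V(G).
\end{equation}
Thus the order shows that $G$ is strictly $h$-degenerate for $h(v)=|L(v)|-1$.

\subsection{Colorings and recolorings}

A \DF{coloring} of $(G,L)$ is a proper coloring $\f$ of $G$ with $\f(v)\in L(v)$ for all $v$. The \DF{recoloring graph} $R(G,L)$ has these colorings as vertices, and two of them are adjacent if they differ at exactly one vertex. Distances between colorings always refer to this graph. If all lists are equal to $\{1,\ldots,k\}$, we write $R_k(G)$.

Let $G$ be $d$-degenerate of order $n$. Then $R_k(G)$ is connected for $k\geq d+2$, see \cite{CHJ08,DFFV}. Bonamy, Johnson, Lignos, Patel and Paulusma \cite{BJLPP} showed that for each fixed $d\geq 1$ the diameter of $R_{d+2}(G)$ can be $\Omega(n^2)$. With more colors much is known: the diameter is linear for $k\geq 2d+2$ by Bousquet and Perarnau \cite{BP}, and at most quadratic for $k\geq \frac32(d+1)$ by Bousquet and Heinrich \cite{BH}.

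\subsection{Problem and main result}

\DF{Cereceda's conjecture} says that $\diam R_k(G)=O_d(n^2)$ whenever $G$ is $d$-degenerate of order $n$ and $k\geq d+2$. For $k=d+2$ it has been confirmed for chordal graphs \cite{BJLPP}, for graphs of treewidth $d$ \cite{BB}, and for $2$-degenerate graphs of maximum degree three \cite{FJP}. To our knowledge, the best general bound is still $O_d(n^{d+1})$, due to Bousquet and Heinrich \cite{BH}; see \cite{ZL} for a recent account. For $2$-degenerate graphs, a case singled out as open in \cite{BH}, this bound is cubic.

More generally, it is shown in \cite{BH} that feasible pairs of dimension $p$ have diameter $O_p(n^{p-1})$. We replace one factor $n$ by a logarithm.

\begin{theorem}\label{thm:main}
Let $(G,L)$ be a feasible pair of dimension $p\geq 4$ with $|G|=n\geq 1$. Then
$$\diam R(G,L)\leq 30\cdot 3^{p-4}\, n^{p-2}\log_2(2n).$$
\end{theorem}

For $p=4$ this gives the following.

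\begin{corollary}\label{cor:two}
Every $2$-degenerate graph $G$ of order $n\geq 1$ satisfies
$$\diam R_4(G)\leq 30n^2\log_2(2n).$$
\end{corollary}

Together with the lower bound from \cite{BJLPP}, this shows that the largest diameter of $R_4(G)$ over all $2$-degenerate graphs of order $n$ is $n^{2+o(1)}$. We do not prove Cereceda's conjecture itself, since we cannot remove the logarithm.

\section{Proof of Theorem \ref{thm:main}}

The outer inductions of the proof, on the order and on the dimension, are those of Bousquet and Heinrich \cite{BH}. What we call a saturated coloring is, in their terms, a coloring with a full color. The new ingredient is Proposition~\ref{prop:bridge}, which in dimension four allows us to change the saturated color in $O(n\log n)$ steps instead of $O(n^2)$.

Let $(G,L)$ be a feasible pair with color set $K$, and let $c\in K$. We use two reductions.

First, let $Z$ be a set of vertices that have no parents and have $c$ in their lists. The pair $(G,L)/(Z,c)$ consists of $G-Z$ and the lists obtained by deleting $c$ at all neighbors of $Z$. For a single vertex this is the reduction of \cite{SS}, applied to lists.

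Secondly, go through the vertices in increasing order, and select $v$ if $c\in L(v)$ and no parent of $v$ has been selected. The selected vertices form an independent set $I_c=I_c(G,L)$. The pair $(G,L)/c$ consists of $G-I_c$ and the lists $L(v)\sm\{c\}$, with color set $K\sm\{c\}$.

A coloring $\f$ of $(G,L)$ is \DF{$c$-saturated} if $\f^{-1}(c)=I_c$. Giving color $c$ to $I_c$ turns the colorings of $(G,L)/c$ into the $c$-saturated colorings of $(G,L)$, and it turns recoloring sequences into recoloring sequences. In the same way, colorings and recoloring sequences of $(G,L)/(Z,c)$ extend to $(G,L)$ by giving color $c$ to $Z$.

\begin{proposition}\label{prop:reduction}
Let $(G,L)$ be a feasible pair of dimension $p$, and let $c$ and $Z$ be as above. Then the following statements hold.
\begin{itemize}
\item[\upshape(a)] $(G,L)/c$ is a feasible pair of dimension $p-1$.
\item[\upshape(b)] $(G',L')=(G,L)/(Z,c)$ is a feasible pair of dimension $p$.
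\item[\upshape(c)] $I_c(G,L)=Z\cup I_c(G',L')$, and hence $(G,L)/c=(G',L')/c$.
\end{itemize}
\end{proposition}

\begin{proof}
If $v\notin I_c$ and $c\in L(v)$, then $v$ has a parent in $I_c$. So every vertex that loses a color also loses a parent, which proves (a). Vertices of $Z$ have no parents, so each neighbor of $Z$ has a parent in $Z$. This proves (b) in the same way.

For (c), note that $Z\subseteq I_c(G,L)$. A vertex $v\notin Z$ satisfies $c\in L'(v)$ if and only if $c\in L(v)$ and $v$ has no parent in $Z$. By induction along the order, the two selection procedures therefore make the same decision at each vertex of $G'$.
\end{proof}

Next let $(F,L)$ be a feasible pair of dimension three. By \eqref{eq:feasible}, each vertex has at most one parent. Hence $F$ is a forest, and every vertex other than a root has all three colors in its list. Identify the colors with $\mathbb{Z}_3$. For a coloring $\f$, the \DF{height function} $w_\f$ is the unique integer function that vanishes at the roots and satisfies
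$$|w_\f(y)-w_\f(x)|=1 \quad\text{and}\quad w_\f(y)-w_\f(x)\equiv \f(y)-\f(x) \pmod 3$$
for all edges $xy$. The \DF{twist} of $\f$ is
$$\tau(\f)=\sum_{v\in V(F)}|w_\f(v)|.$$
Another identification of the colors with $\mathbb{Z}_3$ changes at most the sign of $w_\f$, so it does not change the twist. Heights are a standard tool for $3$-colorings, see \cite{CHJ11}. We need the following form, which respects the lists of the roots.

\begin{proposition}\label{prop:forest}
Any two colorings $\f$ and $\psi$ of a feasible pair $(F,L)$ of dimension three have distance at most $\frac12(\tau(\f)+\tau(\psi))+3|F|$.
\end{proposition}

\begin{proof}
We may assume that $F$ is a tree with root $x$. Let $\pi(v)\in\{0,1\}$ be the parity of the distance between $x$ and $v$, so that $w_\f(v)\equiv\pi(v)\pmod 2$.

Suppose the maximum height is at least $2$ and is attained at $v$. Then $v\neq x$, and all neighbors of $v$ have color $\f(v)-1$. Recoloring $v$ with $\f(v)-2$ lowers its height by $2$ and changes no other height. Similarly, if the minimum height is negative, we can raise the height of a vertex attaining it by $2$. Each such step decreases $\sum_v|w_\f(v)-\pi(v)|$ by $2$. So after at most $\frac12(\tau(\f)+|F|)$ steps the height function is $\pi$. The even vertices now have color $a=\f(x)$, and the odd vertices have color $a+1$.

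Treat $\psi$ in the same way, and put $b=\psi(x)$. If $a\neq b$, give the third color to the odd vertices, then color $b$ to the even vertices, and finally color $b+1$ to the odd vertices. This takes at most $2|F|$ steps, and the root only receives the color $b\in L(x)$.
\end{proof}

Now let $(G,L)$ be a feasible pair of dimension four and order $n$. The twist of a $c$-saturated coloring is the twist of its restriction to the forest of $(G,L)/c$. We call a $c$-saturated coloring \DF{tame} if its twist is at most $11n\log_2(2n)$. In dimension at least five, every $c$-saturated coloring is called tame.

The next proposition is the heart of the proof. Besides the comparison of two reductions, it uses the heavy paths of Sleator and Tarjan \cite{ST} and the folklore pairing argument for the discrepancy of two permutations.

\begin{proposition}\label{prop:bridge}
Let $(G,L)$ be a feasible pair of dimension four with $|G|=n\geq 1$, and let $a$ and $b$ be distinct colors. Then there are a tame $a$-saturated coloring and a tame $b$-saturated coloring whose distance is at most $n$.
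\end{proposition}

\begin{proof}
Name the colors such that $K=\{1,2,3,4\}$, $a=1$ and $b=2$. Put
$$D=V(G)\sm(I_1\cup I_2),\qquad Z_1=I_2\sm I_1,\qquad Z_2=I_1\sm I_2.$$
For $j\in\{1,2\}$, let $F_j=G-I_j$. By Proposition~\ref{prop:reduction}(a), $F_j$ is a forest in which each vertex has at most one parent. Its vertex set is $D\cup Z_j$, and $Z_j$ is independent.

The graph $G[D]$ is a subforest of both $F_1$ and $F_2$. We call a component of $G[D]$ \DF{free} if its root has a parent in $Z_1\cup Z_2$. Each component has two proper colorings with the colors $3$ and $4$.

\begin{claim}\label{cl:free}
For every component of $G[D]$, at least one of these two colorings respects the lists. For a free component, both do.
\end{claim}

If $v\in D$ has a parent in $F_j$, then $L(v)\sm\{j\}$ has three elements, since $(G,L)/j$ is feasible. So $\{3,4\}\subseteq L(v)$. This applies to all vertices of a component other than its root, and also to the root of a free component. Finally, the list of any root contains at least two of the colors $2,3,4$, and hence contains $3$ or $4$. This proves Claim~\ref{cl:free}.

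\medskip
Fix a coloring as in Claim~\ref{cl:free} on each component that is not free. For each free component $T$ we shall choose a sign $\sigma(T)\in\{+1,-1\}$. The root of $T$ gets color $3$ if $\sigma(T)=+1$, and color $4$ otherwise. This determines a coloring of $G[D]$. For $j\in\{1,2\}$, extend it to $\mu_j$ by giving color $j$ to $I_j$ and color $3-j$ to $Z_j$. As $Z_j\subseteq I_{3-j}$, the map $\mu_j$ is a $j$-saturated coloring of $(G,L)$.

The colorings $\mu_1$ and $\mu_2$ differ exactly on $I_1\cap I_2$. Recolor the vertices of this set from $1$ to $2$, one at a time. Throughout, the class of color $1$ is contained in $I_1$ and the class of color $2$ is contained in $I_2$. Hence $\mu_1$ and $\mu_2$ have distance at most $n$, whatever the signs are. It remains to choose the signs such that both colorings are tame.

On $F_j$, identify the colors $3-j$, $3$, $4$ with $0$, $+1$, $-1\in\mathbb{Z}_3$, respectively, and let $w_j$ be the height function of $\mu_j$. A \DF{passage} in $F_j$ is a descending path $(z,u_0,u_1,\ldots,u_m,z')$ with $z,z'\in Z_j$ and $u_0,\ldots,u_m\in D$. It is \DF{odd} if $m$ is odd. The only parent of $u_0$ in $F_j$ is $z$. Therefore $u_0$ is the root of a free component $T$, and we say that the passage \DF{belongs to} $T$.

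\begin{claim}\label{cl:passage}
If a passage in $F_j$ leads from $z$ to $z'$ and belongs to $T$, then $w_j(z')-w_j(z)$ equals $3\sigma(T)$ if the passage is odd, and $0$ otherwise.
\end{claim}

Put $\sigma=\sigma(T)$. The colors along the passage are $0,\sigma,-\sigma,\sigma,\ldots,0$. Thus $w_j(u_i)-w_j(z)$ is $\sigma$ for even $i$ and $2\sigma$ for odd $i$. The number $w_j(z')-w_j(z)$ is a multiple of $3$ and differs by one from $w_j(u_m)-w_j(z)$. Claim~\ref{cl:passage} follows.

\medskip
At every vertex that has children in $F_j$, mark the edge to one child whose subtree in $F_j$ is largest. The marked edges divide $V(F_j)$ into disjoint descending paths, possibly trivial, which we call \DF{heavy paths}. Descending along an unmarked edge at least halves the order of the current subtree. So a descending path has at most $\log_2 n$ unmarked edges.

For each heavy path of $F_j$, list the odd passages contained in it from top to bottom. Pair the first with the second, the third with the fourth, and so on. For each pair, join the two free components to which the passages belong. Let $M_j$ be the resulting graph on the set of free components. The root of a free component lies on just one heavy path of $F_j$, and it is the vertex $u_0$ of at most one passage contained in that path. Hence $M_j$ is a matching.

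The union of the two matchings $M_1$ and $M_2$ has no odd cycle. We can therefore choose the signs such that $\sigma(T)=-\sigma(T')$ for every edge $TT'$ of $M_1\cup M_2$.

\begin{claim}\label{cl:heavy}
For $j\in\{1,2\}$, the values of $w_j$ on any heavy path $P$ of $F_j$ differ by at most $10$.
\end{claim}

A subpath of $P$ inside $D$ uses only two colors, so its heights take at most two consecutive values. This settles the case that $P$ avoids $Z_j$. Otherwise, let $z_1,\ldots,z_r$ be the vertices of $Z_j$ on $P$, from top to bottom. Since $Z_j$ is independent, $z_i$ and $z_{i+1}$ are the ends of a passage contained in $P$. By Claim~\ref{cl:passage}, only odd passages change the height, and paired passages cancel. Hence $|w_j(z_i)-w_j(z_1)|\leq 3$ for all $i$.

Each maximal subpath of $P$ inside $D$ has an end adjacent to some $z_i$. So its heights differ from $w_j(z_i)$ by at most $2$. All heights on $P$ thus lie within $5$ of $w_j(z_1)$, which proves Claim~\ref{cl:heavy}.

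\medskip
Let $v\in V(F_j)$. The path from its root to $v$ consists of $\ell\leq\log_2 n$ unmarked edges and $\ell+1$ subpaths of heavy paths. By Claim~\ref{cl:heavy},
$$|w_j(v)|\leq 10(\ell+1)+\ell\leq 11\log_2(2n).$$
Summing over $v$ shows that $\mu_1$ and $\mu_2$ are tame.
\end{proof}

For $p\geq 4$ and $n\geq 1$, put
$$s_p(n)=15\,(3n)^{p-4}\,n\log_2(2n).$$
This function is increasing in $n$, and the bound in Theorem~\ref{thm:main} equals $2n\,s_p(n)$.

\begin{proposition}\label{prop:switch}
Let $p\geq 4$. If $p\geq 5$, assume that Theorem~\ref{thm:main} holds in dimension $p-1$. Let $(G,L)$ be a feasible pair of dimension $p$ with $|G|=n\geq 1$, and let $\f$ be a tame $a$-saturated coloring. Then the following statements hold.
\begin{itemize}
\item[\upshape(a)] Every tame $a$-saturated coloring has distance at most $s_p(n)-n$ from $\f$.
\item[\upshape(b)] For every color $b$, some tame $b$-saturated coloring has distance at most $s_p(n)$ from $\f$.
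\end{itemize}
\end{proposition}

\begin{proof}
For (a), we keep $I_a$ fixed and recolor within $(G,L)/a$. If $p=4$, Proposition~\ref{prop:forest} bounds the distance by
$$11n\log_2(2n)+3n\leq s_4(n)-n.$$
If $p\geq5$, the assumption bounds it by $2n\,s_{p-1}(n)=\frac23 s_p(n)\leq s_p(n)-n$.

For (b), we may assume $b\neq a$. By (a), it suffices to find a tame $a$-saturated coloring and a tame $b$-saturated coloring at distance at most $n$. For $p=4$ this is Proposition~\ref{prop:bridge}.

Let $p\geq 5$. The pair $(G,L)/b$ is feasible, so it can be colored greedily, in increasing order, without using $a$. This yields a $b$-saturated coloring $\gamma$ of $(G,L)$ in which $a$ does not occur. Giving color $a$ to the vertices of the independent set $I_a$, one at a time, turns $\gamma$ into an $a$-saturated coloring in at most $n$ steps.
\end{proof}

We can now finish the proof.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
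We use induction on $p$, so Proposition~\ref{prop:switch} is available in dimension $p$.

\begin{claim}\label{cl:reach}
Every coloring $\f$ of a feasible pair $(G,L)$ of dimension $p$ and order $n\geq1$ has distance at most $(n-1)s_p(n)$ from a tame $c$-saturated coloring, for some color $c$.
\end{claim}

We prove this by induction on $n$. Let $z$ be the smallest vertex, and let $c=\f(z)$. If $n=1$, then $\f$ is $c$-saturated and tame.

For $n\geq 2$, consider $(G',L')=(G,L)/(\{z\},c)$. This pair is feasible by Proposition~\ref{prop:reduction}(b), and $\f$ restricts to a coloring of it. By the induction hypothesis and Proposition~\ref{prop:switch}(b), at most $(n-2)s_p(n)+s_p(n)$ steps lead from this restriction to a tame $c$-saturated coloring of $(G',L')$.

Perform the same steps in $G$, keeping the color $c$ at $z$. By Proposition~\ref{prop:reduction}(c), the resulting coloring of $(G,L)$ is $c$-saturated. Moreover, $(G,L)/c=(G',L')/c$. So if $p=4$, the twist is the same for both pairs, and the coloring remains tame. This proves Claim~\ref{cl:reach}.

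\medskip
Now let $\f$ and $\psi$ be arbitrary colorings of $(G,L)$. Apply Claim~\ref{cl:reach} to both. Use Proposition~\ref{prop:switch}(b) once, so that the two tame colorings are saturated for the same color, and then join them by Proposition~\ref{prop:switch}(a). The total number of steps is at most $2(n-1)s_p(n)+2s_p(n)=2n\,s_p(n)$.
\end{proof}

\section{Applications of Theorem \ref{thm:main}}

\subsection{Degenerate graphs}

A suitably ordered $d$-degenerate graph with the lists $\{1,\ldots,d+2\}$ is a feasible pair of dimension $d+2$. For $d=2$ this gives Corollary~\ref{cor:two}. Additional colors are handled as in \cite{BH}.

\begin{corollary}\label{cor:general}
Let $d\geq 2$ and $k\geq d+2$. Every $d$-degenerate graph $G$ of order $n\geq1$ satisfies
$$\diam R_k(G)\leq 60\cdot 3^{d-2}\,n^d\log_2(2n)+2n.$$
\end{corollary}

\begin{proof}
Fix a proper coloring $\gamma$ of $G$ with colors from $\{1,\ldots,d+1\}$. Given a $k$-coloring $\f$, let $U$ be the set of vertices whose color is at most $d+2$. Use Theorem~\ref{thm:main} to recolor $G[U]$ to $\gamma$ with the colors $1,\ldots,d+2$. This causes no conflict with the vertices outside $U$. Then give these vertices their colors under $\gamma$, one at a time. Hence every $k$-coloring has distance at most $30\cdot3^{d-2}n^d\log_2(2n)+n$ from $\gamma$.
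\end{proof}

\subsection{Degenerate hypergraphs}

We consider hypergraphs as in \cite{SS}: each edge has at least two vertices, and parallel edges are allowed. A hypergraph $H$ is \DF{$d$-degenerate} if its vertices can be ordered such that each vertex is the largest vertex of at most $d$ edges. In the terminology of \cite{SS}, this means that $H$ is strictly $(d+1)$-degenerate. A coloring is proper if no edge is monochromatic, and $R_k(H)$ is defined as for graphs.

\begin{theorem}
Let $d\geq2$ and $k\geq d+2$. Every $d$-degenerate hypergraph $H$ of order $n$ satisfies $\diam R_k(H)=O_d(n^d\log(2n))$.
\end{theorem}

\begin{proof}
Fix an order as above. A \DF{selection} $\rho$ picks from each edge $e$ a vertex $\rho(e)\neq\max e$. Let $G_\rho$ be the simple graph on $V(H)$ in which $\rho(e)$ is joined to $\max e$ for each edge $e$. This graph is $d$-degenerate, and each of its proper colorings is a proper coloring of $H$. Conversely, every proper coloring of $H$ is a proper coloring of some $G_\rho$.

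Given two proper $k$-colorings $\f$ and $\psi$ of $H$, choose such selections $\rho$ and $\rho'$ for them. For each vertex $v$, give distinct labels from $\{1,\ldots,d\}$ to the edges whose largest vertex is $v$. For $0\leq i\leq d$, let $\rho_i$ agree with $\rho'$ on the edges with label at most $i$, and with $\rho$ on the others.

For $1\leq i\leq d$, each vertex has at most $d+1$ parents in $G_{\rho_{i-1}}\cup G_{\rho_i}$. So this graph has a proper $(d+2)$-coloring $\gamma_i$. Put $\gamma_0=\f$ and $\gamma_{d+1}=\psi$. For $0\leq i\leq d$, both $\gamma_i$ and $\gamma_{i+1}$ are proper colorings of $G_{\rho_i}$. Apply Corollary~\ref{cor:general} to each of these $d+1$ graphs.
\end{proof}

\subsection{Graphs with few layers}

Suppose that $V(G)$ is divided into $t$ independent layers, and that each vertex has at most $d$ neighbors in earlier layers. Feghali \cite{Feg} proved that $\diam R_{d+2}(G)=O_d(nt^d)$. Zheng and Lu \cite{ZL} extended this to $O_{d,a}(nt^{\lfloor d/a\rfloor})$ for $d+a+1$ colors, and left open whether the exponent is best possible. A variant of our proof shows that it is not when $a=1$ and $d\geq 2$.

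\begin{theorem}
Let $d\geq 2$, and let $G$ be a graph of order $n$ with $t$ layers as above. Then $\diam R_{d+2}(G)=O_d(n\,t^{d-1/2})$.
\end{theorem}

\begin{proof}
Order the vertices layer by layer. We show that a feasible pair of dimension $p\geq4$, with at most $n$ vertices in at most $t$ such layers, has diameter $O_p(nt^{p-5/2})$. This class of pairs is closed under both reductions. We make two changes in Section~2.

First, in dimension four we now call a saturated coloring tame if its twist is at most $14n\sqrt t$. In the proof of Proposition~\ref{prop:bridge}, choose the signs independently and uniformly at random. The path in $F_j$ from a root to a vertex $v$ has at most $t$ vertices, and its passages belong to distinct components. By Claim~\ref{cl:passage}, $w_j(v)$ differs by at most $4$ from $3\sum\sigma(T)$, where the sum runs over the odd passages of this path. Here the error accounts for the parts before the first and after the last vertex of $Z_j$. Hence the expectation of $|w_j(v)|$ is at most $3\sqrt t+4\leq 7\sqrt t$. For some choice of signs, the two twists therefore add up to at most $14n\sqrt t$, and both colorings are tame.

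It follows that both statements of Proposition~\ref{prop:switch} hold with a bound $s'_p$, where $s'_4=O(n\sqrt t)$. For $p\geq5$, we may take $s'_p$ to be $n$ plus the diameter bound in dimension $p-1$.

Secondly, in the proof of Claim~\ref{cl:reach}, let $Z$ be a whole color class of $\f$ within the first non-empty layer, and reduce at $Z$ instead of a single vertex. Proposition~\ref{prop:reduction} covers this case, and at most $pt$ reductions exhaust the graph. So the diameter is at most $(2pt+2)s'_p$, and induction on $p$ completes the proof.
\end{proof}

\section{Concluding remarks}

All steps in the proof of Theorem~\ref{thm:main} are constructive. For fixed $p$, they yield a polynomial time algorithm that finds a recoloring sequence of the stated length.

The logarithm enters only through the unmarked edges in Proposition~\ref{prop:bridge}. Cereceda's conjecture for $d=2$ would follow if, for any two colors $a$ and $b$, one could always find an $a$-saturated and a $b$-saturated coloring, both of twist $O(n)$, at distance $O(n)$ from each other. We do not know whether this is true.

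For $d\geq3$ the gap between $n^2$ and $n^d\log n$ remains polynomial. In dimension five, the two reductions $(G,L)/a$ and $(G,L)/b$ need no longer be forests. To continue along the present lines, one would need a substitute for the height function that can be controlled in both of them at once.

\begin{thebibliography}{99}

\bibitem{BB} M.~Bonamy and N.~Bousquet, Recoloring graphs via tree decompositions, \emph{European J. Combin.} 69 (2018), 200--213.

\bibitem{BJLPP} M.~Bonamy, M.~Johnson, I.~Lignos, V.~Patel and D.~Paulusma, Reconfiguration graphs for vertex colourings of chordal and chordal bipartite graphs, \emph{J. Comb. Optim.} 27 (2014), 132--143.

\bibitem{BKT} O.~V.~Borodin, A.~V.~Kostochka and B.~Toft, Variable degeneracy: extensions of Brooks' and Gallai's theorems, \emph{Discrete Math.} 214 (2000), 101--112.

\bibitem{BH} N.~Bousquet and M.~Heinrich, A polynomial version of Cereceda's conjecture, \emph{J. Combin. Theory Ser. B} 155 (2022), 1--16; arXiv:1903.05619.

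\bibitem{BP} N.~Bousquet and G.~Perarnau, Fast recoloring of sparse graphs, \emph{European J. Combin.} 52 (2016), 1--11.

\bibitem{Cer} L.~Cereceda, \emph{Mixing graph colourings}, PhD thesis, London School of Economics, 2007.

\bibitem{CHJ08} L.~Cereceda, J.~van den Heuvel and M.~Johnson, Connectedness of the graph of vertex-colourings, \emph{Discrete Math.} 308 (2008), 913--919.

\bibitem{CHJ11} L.~Cereceda, J.~van den Heuvel and M.~Johnson, Finding paths between 3-colorings, \emph{J. Graph Theory} 67 (2011), 69--82.

\bibitem{DFFV} M.~Dyer, A.~D.~Flaxman, A.~M.~Frieze and E.~Vigoda, Randomly coloring sparse random graphs with fewer colors than the maximum degree, \emph{Random Structures Algorithms} 29 (2006), 450--465.

\bibitem{Feg} C.~Feghali, Reconfiguring colorings of graphs with bounded maximum average degree, \emph{J. Combin. Theory Ser. B} 147 (2021), 133--138.

\bibitem{FJP} C.~Feghali, M.~Johnson and D.~Paulusma, A reconfigurations analogue of Brooks' theorem and its consequences, \emph{J. Graph Theory} 83 (2016), 340--358.

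\bibitem{SS} T.~Schweser and M.~Stiebitz, Partitions of hypergraphs under variable degeneracy constraints, arXiv preprint, 2018.

\bibitem{ST} D.~D.~Sleator and R.~E.~Tarjan, A data structure for dynamic trees, \emph{J. Comput. System Sci.} 26 (1983), 362--391.

\bibitem{ZL} R.~Zheng and J.~Lu, The diameter of recoloring graphs under a maximum average degree bound, arXiv:2609.32688, 2026.

\end{thebibliography}

\end{document}
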